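# BAYESIAN GOODNESS-OF-FIT TESTS FOR LATENT GAUSSIAN MODELS OF ARBITRARY DIMENSION

Claude

*Autonomous unpublished manuscript*

Johnson's Bayesian $\chi^2$ statistic is computed from residuals at a single posterior draw, and its null distribution is known when the parameter has fixed dimension. This article studies such residuals in latent Gaussian models, including spatial and crossed random effects models, where unknowns may outnumber observations. For log-concave responses and a fixed, regularly estimable hyperparameter, the entire vector of residuals and standardized latent variables is shown to approach independent uniform and normal variables in total variation. Every test based on this vector is therefore calibrated, and no local power is lost by restricting attention to such tests. Asymptotic normality of the posterior is not required. As a consequence, calibrated tests are obtained for logistic regression with Gaussian covariates and an arbitrary dense coefficient vector whose dimension is proportional to the sample size.

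**1. Introduction.** Hierarchical models are often fitted with as many unknowns as observations, and few tests of fit have a known null distribution in that setting. Posterior-predictive $p$-values are always available, but they are generally not uniform [Robins, van der Vaart and Ventura (2000)].

Johnson (2004) proposed a simple remedy, reminiscent of the random substitution method of Durbin (1961). One draws the parameter once from its posterior, applies the probability integral transform to each observation, and computes Pearson's statistic $R^B$ on $K$ bins. He showed that $R^B$ is asymptotically $\chi^2_{K-1}$ at a fixed true parameter. His proof requires a parameter of fixed dimension with an asymptotically normal posterior. It therefore does not cover the disease mapping models in his own data example, which have a random effect for every observation.

Later work has taken three directions. In the first, the true parameter is regarded as a draw from the prior. Pivotal quantities evaluated at a posterior draw then have their nominal distribution exactly [Johnson (2007), Yuan and Johnson (2012) and Covington and Miller (2025)]. This controls the size of a test on average over the prior, but not at a given hyperparameter.

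The second direction retains a frequentist criterion in more restricted settings. Gosselin (2011) and Zhang (2014) studied other discrepancies in regular parametric models. Waagepetersen (2006) corrected the empirical distribution of conditionally simulated random effects for the use of plug-in estimates, and Peterlin (2026) calibrated residual processes in linear mixed models.

The third direction allows arbitrary statistics by resampling the data given an approximately sufficient statistic [Barber and Janson (2022) and Bhaduri, Bhattacharyya, Barber and Janson (2025)]. For hierarchical models this involves the marginal likelihood, which is an integral of growing dimension. With crossed effects, even the consistency of its maximizer was open until Jiang (2013).

Similar difficulties arise in logistic regression with $p$ proportional to $n$. Classical likelihood theory fails there [Sur and Candès (2019)], and simulations show that the Hosmer–Lemeshow test can reject a correct penalized model almost every time [Ebrahim (2026)]. The guarantees of Janková, Shah, Bühlmann and Samworth (2020) require sparsity.

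This article shows that Johnson's device needs no modification in either problem. Theorem 1 calibrates all residual diagnostics simultaneously, at both levels of a latent Gaussian model, with no restriction on the number of latent variables. Theorem 2 shows that the residuals retain the local power available in the data. Theorem 3 treats logistic regression at a fixed coefficient vector, including cases with $p>n$. To my knowledge, no frequentist result of this kind was previously available for these models.

Section 2 states the main results, and Section 3 verifies their conditions in examples. Section 4 treats logistic regression, and Section 5 discusses limitations. Proofs are collected in the Appendix.

**2. Residuals from one posterior draw.** Let $\theta\in\Theta\subset\mathbf R^s$ be a hyperparameter with prior density $\pi$. Let $W\sim N(0,I_m)$, and define the linear predictor
$$\eta_\theta(W)=\mu_\theta+A_\theta W\in\mathbf R^n .$$
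Given $W$, the observations $y_i$ are independent, with densities $f_i(\cdot|\zeta_i)$ and distribution functions $F_i(\cdot|\zeta_i)$. Here $\zeta_i=\zeta_{\theta,i}(W)=(\eta_{\theta,i}(W),\kappa_\theta)$, and $\kappa_\theta$ is an optional shape parameter. The dimensions of $\theta$ and $\kappa$ are fixed. Everything else, including $m$ and the true value $\theta_0$, may depend on $n$.

Let $U$ be uniform on $(0,1)^n$ and independent of $W$. Write $P$ for the law of $\omega=(W,U)$. The data can be represented as $y=Y_\theta(\omega)$, where
$$Y_{\theta,i}(\omega)=F_i^{-1}(U_i\,|\,\zeta_{\theta,i}(W)).$$

Given $y$, draw $(\tilde\theta,\tilde W)$ from the posterior and put $\tilde\zeta_i=\zeta_{\tilde\theta,i}(\tilde W)$. For continuous data, set $\tilde U_i=F_i(y_i|\tilde\zeta_i)$. For integer data, draw the $\tilde U_i$ independently and uniformly between $F_i(y_i-1|\tilde\zeta_i)$ and $F_i(y_i|\tilde\zeta_i)$, as in Dunn and Smyth (1996). The object of study is the law $Q$ of
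$$\tilde\omega=(\tilde W,\tilde U)$$
when $y$ is generated at $\theta_0$.

Throughout, $C$ denotes a constant independent of $i$ and $n$, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ is the operator norm. The shape parameter ranges over a convex set containing a ball of fixed radius about $\kappa_{\theta_0}$. Call a function of $(x,\eta,\kappa)$ *tame* if its norm is at most $C\{(1+|x|)e^{|\eta|}\}^C$. Put
$$\ell_i=\log f_i,\qquad G_i=-\partial F_i/\partial\eta,\qquad v_i=-\partial^2\ell_i/\partial\eta^2 .$$
In the first condition, $\nabla$ is the gradient in $\zeta=(\eta,\kappa)$.

CONDITION 1. The $f_i$ are smooth and positive. Either all are densities on $\mathbf R$, or all are mass functions on intervals of integers not depending on $\zeta$. Also, $G_i>0$ except at the largest support point, and:

(a) The functions $\nabla\ell_i$, $\nabla^2\ell_i$ and $G_i/f_i$ are tame, as are $\nabla\log G_i$ and $\nabla_\kappa F_i/G_i$ where $G_i>0$. For integer data, $G_i(x-1|\zeta)/f_i(x|\zeta)$ is tame. For continuous data, $\partial_x\ell_i$ and $\partial_x\nabla\ell_i$ are tame.

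(b) For every $k$, the $k$th absolute moment of $f_i(\cdot|\zeta)$ is at most $C_ke^{C_k|\eta|}$.

(c) $v_i\ge0$, and either $1/v_i$ is tame for all $i$ or $\|A_{\theta_0}\|\le C$.

Choose nonsingular $s\times s$ rate matrices $D=D_n$. Put $\theta_h=\theta_0+D^{-1}h$, and abbreviate the subscript $\theta_h$ to $h$. Define
$$V=I_n+A_0A_0',\qquad H=I_m+A_0'A_0,\qquad B_h=A_h-A_0 .$$
For a perturbation $\Delta(w)=(\Delta_\eta(w),\Delta_\kappa)$, with $\Delta_\eta$ affine and $\Delta_\kappa$ constant, let
$$\|\Delta\|_V^2=E|V^{-1/2}\Delta_\eta(W)|^2+n|\Delta_\kappa|^2 .$$

CONDITION 2. For all fixed $h,k\in\mathbf R^s$:

(a) $\max_iE\eta_{0,i}^2\le C$.

(b) $\limsup\|\zeta_h-\zeta_0\|_V\le C|h|$, with $C$ free of $h$, and $\|\zeta_{h+k}-\zeta_h-\zeta_k+\zeta_0\|_V\to0$.

(c) For some $c>0$,
$$\max_i\{E(\eta_{h,i}-\eta_{0,i})^2\}^{1/2}+\|V^{-1/2}B_h\|+\|B_hH^{-1/2}\|=O(n^{-c}).$$

(d) Uniformly on bounded sets of $h$, eventually $\theta_h\in\Theta$, and $\pi(\theta_h)/\pi(\theta_0)\to1$.

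CONDITION 3. Under $\theta_0$, $\tilde h=D(\tilde\theta-\theta_0)$ is bounded in probability.

Condition 2(c) says that a barely detectable change of the hyperparameter has a small effect on each observation. Condition 3 concerns only the hyperparameter, so none of the latent variables need be consistently estimable.

THEOREM 1. *Under Conditions 1 and 2, for every $M>0$,*
$$\|Q-P\|_{\rm TV}\le\Pr(|\tilde h|>M)+o(1).\tag{1}$$
*If Condition 3 also holds, then $\|Q-P\|_{\rm TV}\to0$.*

Condition 3 can be checked without studying the marginal likelihood.

PROPOSITION 1. *Assume Conditions 1 and 2 and $\sup\pi\le C\pi(\theta_0)$. Then Condition 3 holds if some estimator satisfies*
$$\sup_{\theta\in\Theta}E_\theta|D(\hat\theta-\theta)|^{s+1}\le C.\tag{2}$$

COROLLARY 1. *Under Conditions 1–3, the rejection probability of a test based on $\tilde\omega$ differs from its nominal value by $o(1)$, uniformly over all tests. In particular, $R^B$ converges in distribution to $\chi^2_{K-1}$. If $p(\omega)$ is a valid $p$-value under $P$, its posterior mean $\bar p$ satisfies $\Pr(\bar p\le\alpha)\le2\alpha+o(1)$ for each $\alpha>0$.*

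The corollary covers tests for outliers, omitted covariates, residual spatial correlation, nonnormal random effects and dependence between the two levels. Their reference distributions are obtained by simulating independent uniform and normal variables, without refitting the model.

The idea behind Theorem 1 comes from group models. There, likelihood ratios evaluated at $Y_\theta(\omega)$ depend on $\omega$ and on the displacement from $\theta$, but not on $\theta$ itself. This makes posterior pivots exact under the right Haar prior [Hora and Buehler (1966)]. A latent Gaussian model generally has no such group, and a binary data set cannot be shifted. However, the data sets $Y_0(\omega)$ and $Y_h(\omega)$ differ only slightly at most sites. Log-concavity implies that these differences reveal almost nothing about any prescribed bounded function of the latent variables. This is enough to recover the invariance of likelihood ratios.

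Calibration would be of little use if posterior sampling erased the evidence of misfit. Suppose the fitted model is the submodel $\psi=0$ of a larger model with local parameter $(h,\psi)$. For example, $\psi$ may index an omitted covariate or a change of covariance structure.

THEOREM 2. *Suppose the fitted model satisfies Conditions 1–3, and the larger model satisfies Conditions 1 and 2(a)–(c). Fix $\psi$. Suppose tests $\phi_n(y)$ satisfy, for every $h$,*
$$\limsup E_{h,0}\,\phi_n\le\alpha,\qquad\liminf E_{h,\psi}\,\phi_n\ge\alpha'.$$
*Then there are tests $\phi_n^*$, based only on the residuals from the fitted model, such that*
$$\limsup\int\phi_n^*\,dP\le\alpha,\qquad \liminf E_{h,\psi}\,\phi_n^*(\tilde\omega)\ge\alpha'\quad\text{for every }h.$$

## 3. Examples.

3.1. *Response distributions.* Condition 1 follows from the formulas below. The binomial index $N$ is bounded and $\varpi=e^\eta/(1+e^\eta)$. The negative binomial index $r$ is fixed and $\varpi=e^\eta/(r+e^\eta)$.

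| Response | $G(x)/f(x)$ | $G(x-1)/f(x)$ | $v$ |
|---|---|---|---|
| Poisson | $e^\eta$ | $x$ | $e^\eta$ |
| Binomial | $(N-x)\varpi$ | $x(1-\varpi)$ | $N\varpi(1-\varpi)$ |
| Negative binomial | $(x+r)\varpi$ | $x$ | $(x+r)\varpi(1-\varpi)$ |

For $N(\eta,\kappa^2)$ responses, with unknown $\kappa$ in a compact subinterval of $(0,\infty)$, one has $G=f$, $\partial_\kappa F/G=-(x-\eta)/\kappa$ and $v=\kappa^{-2}$. For probit responses, $G(0|\eta)$ is the standard normal density, and the condition holds when $\|A_{\theta_0}\|$ is bounded.

3.2. *Mixed and spatial models.* Let
$$\eta=o+X\beta+\sum_{j=1}^q\tau_jZ_jW_j,\qquad \Sigma_j=Z_jZ_j',$$
where $o$ is an offset and $\theta=(\beta,\tau)$. Put $N_j=\operatorname{tr}(V^{-1}\Sigma_j)$. Take $D$ block diagonal, with blocks $(X'V^{-1}X)^{1/2}$ and $N_j^{1/2}$. Because $\eta$ is affine in $\theta$, Condition 2(b) holds for every design. Condition 2(c) holds if
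$$\max_ix_i'(X'V^{-1}X)^{-1}x_i+\max_j\|\Sigma_j\|/N_j=O(n^{-c}).$$

All conditions can be verified explicitly for Poisson responses under the following assumptions:

1. The entries of $o$ and $X$ are bounded, and $X$ contains an intercept.
2. Each $\Sigma_j$ has unit diagonal and bounded absolute row sums.
3. The matrices $X'X/n$ and $(\operatorname{tr}(\Sigma_j\Sigma_k)/n)_{j,k}$ have eigenvalues bounded away from zero.
4. The prior is continuous and positive on a fixed compact rectangle on which all $\tau_j>0$, and $\theta_0$ is a fixed interior point.

This class includes disease mapping models that combine exchangeable effects with a standardized proper conditional autoregression on a graph of bounded degree. It also includes unbalanced crossed designs with boundedly many observations per level.

Condition 2 now holds with $D=\sqrt nI$. To obtain (2), consider the statistics
$$n^{-1}X'y,\qquad n^{-1}\sum_{i,l}\Sigma_{j,il}\,(y_iy_l-1_{\{i=l\}}y_i),\quad j=1,\ldots,q.$$
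Each is within $O(n^{-1/2})$ of its mean in every $L^k$, uniformly in $\theta$. Indeed, its deviation from its conditional mean given $\eta$ is a sum of $n$ martingale differences of order $1/n$ in $L^k$, so Burkholder's inequality applies. The conditional mean has derivatives in each $\eta_i$ of order $1/n$ in $L^k$. Since $\|A_\theta\|$ is bounded, its fluctuation is controlled by the Gaussian inequality $\|u(W)-Eu(W)\|_{L^k}\le C_k\||\nabla u(W)|\|_{L^k}$ [Pisier (1986)].

Let $\beta^*$ be $\beta$ with $|\tau|^2/2$ added to the intercept, so that $m_i=Ey_i=\exp(o_i+x_i'\beta^*)$. The mean of the first statistic is the gradient of a function of $\beta^*$ that is uniformly strongly convex on bounded sets. The other means are
$$n^{-1}\sum_{i,l}\Sigma_{j,il}\,m_im_l\exp\Big(\sum_k\tau_k^2\Sigma_{k,il}\Big).$$
They are Lipschitz in $\beta^*$. For fixed $\beta^*$, they form the gradient of a function of $(\tau_1^2,\ldots,\tau_q^2)$ with the same convexity property. The mean map thus has a uniformly Lipschitz inverse, and the minimum distance estimator satisfies (2).

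3.3. *A complete crossed layout.* Short-range dependence is not necessary. Consider an $R\times R$ table of Poisson counts with an intercept, row effects of variance $\tau_1^2$ and column effects of variance $\tau_2^2$. Take the prior as in Section 3.2. Let $\Pi_0$, $\Pi_1$ and $\Pi_2$ project onto constants, row contrasts and column contrasts. The symmetric square root of the latent covariance is
$$A_\theta=\sqrt R\,(|\tau|\Pi_0+\tau_1\Pi_1+\tau_2\Pi_2).$$
These projections have ranks at most $R$ and diagonal entries at most $1/R$. On their ranges, $V=H$ is of order $R$. Condition 2 follows with $D=\sqrt RI$.

The $\lfloor R/2\rfloor$ disjoint diagonal $2\times2$ subtables are i.i.d. The moments $Ey_{11}$, $Ey_{11}y_{12}$ and $Ey_{11}y_{21}$ determine $\theta$ smoothly, which gives (2).

3.4. *A posterior that is not asymptotically normal.* Take Poisson responses with $m=1$, $\eta_1=W$ and $\eta_i=\theta+W/\sqrt n$ for $i\ge2$. With a prior as above, Conditions 1–3 hold for $D=\sqrt n$, using a truncated logarithm of the sample mean in (2). The limiting likelihood of $h$ is a convolution of a normal density with the reflected conditional law of $W$ given $y_1$, which is not normal. Theorem 1 therefore applies in cases where the Bernstein–von Mises theorem fails.

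**4. Extensions.** So far the latent variables have been random, as is usual for mixed models. When the design is Gaussian, they may instead be fixed.

Let $x_1,\ldots,x_n$ be i.i.d. $N_p(\mu,\Omega)$, with $\Omega$ nonsingular, and let the $y_i$ be binary with log odds $\beta_0+x_i'\beta$. Put $a=\beta_0+\mu'\beta$ and $\gamma^2=\beta'\Omega\beta$. Fit the model $\eta=a\mathbf 1+X\beta$ in either of two settings:

(i) $\mu$ and $\Omega$ are arbitrary and unknown, $p/n\to\lambda\in(0,1)$, and $X$ is the column-centered design. The prior is the $g$-prior $\beta|\tau\sim N(0,\tau^2(n/p)(X'X)^{-1})$.

(ii) $\mu=0$, $\Omega=I$, $p/n\to\lambda\in(0,\infty)$, and $X$ is the uncentered design. The prior is $\beta|\tau\sim N(0,\tau^2I/p)$.

Give $(a,\tau)$ a continuous positive prior on a fixed compact rectangle $\Theta\subset\mathbf R\times(0,\infty)$. Write $\tilde S=X\tilde\beta/|X\tilde\beta|$.

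THEOREM 3. *In either setting, take any deterministic sequence of true coefficients for which $(a,\gamma)$ stays in a compact subset of the interior of $\Theta$. The law of $(\tilde U,\tilde S)$ is within $o(1)$ in total variation of a law under which $\tilde U$ is uniform on $(0,1)^n$ and independent of $\tilde S$.*

For example, sort the observations by their sampled linear predictors into $K$ groups of nearly equal sizes $n_k$. Then
$$\sum_{k=1}^K\frac{12}{n_k}\Big\{\sum_{i\in\text{group }k}(\tilde U_i-\tfrac12)\Big\}^2$$
converges in distribution to $\chi^2_K$. This test of Hosmer–Lemeshow type needs neither sparsity nor a consistent estimator of $\beta$. It remains valid for $\lambda>1/2$, where the maximum likelihood estimate asymptotically fails to exist [Candès and Sur (2020)].

**5. Discussion.** For the models considered here, one posterior draw provides a calibrated set of residuals, however many latent variables were fitted. The results have several limits. They concern exact posterior draws, finitely many hyperparameters and interior true values, so a variance component equal to zero is excluded. Theorem 1 averages over the random effects, and Theorem 3 averages over a Gaussian design. Theorem 2 describes the information retained by the residuals: the test it constructs may depend on $\theta_0$, and no optimality is claimed for $R^B$ itself.

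## APPENDIX

**Proofs of theorems and corollaries.** Unless indicated otherwise, expectations in the lemmas are under $P$. The notation $X\approx X'$ means $E|X-X'|\to0$. The notation $a\lesssim b$ means $a\le n^{o(1)}b$, uniformly over the stated ranges; for matrices it refers to the semidefinite order. Let $p_h$ be the marginal density of $y$ at $\theta_h$, and put
$$\Lambda_h(k)=\frac{p_{h+k}}{p_h}(Y_h(\omega)).$$

By Condition 2(c), for each fixed $h$ and large $n$,
$$\tfrac12V\le V_h:=I+A_hA_h'\le2V,\qquad\tfrac12H\le I+A_h'A_h\le2H.\tag{3}$$

The first lemma divides a perturbation between the two levels of the model. It is a form of partial noncentering [Papaspiliopoulos, Roberts and Sköld (2007)].

LEMMA A.1. *Fix $h$. Let $\Delta$ be a perturbation with $\|\Delta\|_V\le M$, whose linear part $B$ satisfies $\|V^{-1/2}B\|\to0$. For large $n$ there are an invertible affine map $T$ and a perturbation $e$ such that*
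$$\zeta_h+\Delta=(\zeta_h+e)\circ T,\qquad E|TW-W|^2+\sum_iE|e_i(TW)|^2\le2\|\Delta\|_V^2.\tag{4}$$
*Let $\varrho$ be the density of $TW$ with respect to $N(0,I)$, and put*
$$r=\varrho(W)\prod_i\frac{f_i(Y_{h,i}\,|\,\zeta_{h,i}(W)+e_i(W))}{f_i(Y_{h,i}\,|\,\zeta_{h,i}(W))}.\tag{5}$$
*Then $E(r|Y_h)$ is the marginal likelihood ratio of the model $\zeta_h+\Delta$ to the model $\zeta_h$, and $E\,r\log r\le C_M\|\Delta\|_V^2$.*

PROOF. Define
$$Tw=w+A_h'V_h^{-1}\Delta_\eta(w),\qquad e(Tw)=(V_h^{-1}\Delta_\eta(w),\Delta_\kappa).$$
The linear part of $T$ is $I+\Gamma$, where $\|\Gamma\|\le\|V_h^{-1/2}B\|\to0$. Both assertions in (4) follow from $A_hA_h'+I=V_h$ and (3).

Under the measure $rP$, the latent vector has density $\varrho$, and the observations have conditional densities $f_i(\cdot|\zeta_{h,i}+e_i)$. This identifies $E(r|Y_h)$.

The contribution of $\varrho$ to $E\,r\log r$ is
$$\tfrac12E|TW-W|^2+\operatorname{tr}\Gamma-\log\det(I+\Gamma)\le\tfrac32E|TW-W|^2 .$$
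Here we used $|\operatorname{tr}\Gamma-\log\det(I+\Gamma)|\le\operatorname{tr}\Gamma'\Gamma$ for $\|\Gamma\|\le1/2$. By Taylor's theorem and Condition 1(a) and (b), the contribution of observation $i$ is at most
$$CE\big[|e_i|^2\exp\{C(|\eta_{h,i}|+|e_i|)\}\big],$$
with both functions evaluated at $TW$. These variables are Gaussian. They have bounded second moments, by (4) and the boundedness of the rows of $A_h$. The Cauchy–Schwarz inequality bounds the display by $C_ME|e_i(TW)|^2$. Summing over $i$ completes the proof. □

The lemma implies that $p_k$ is contiguous to $p_0$ for each fixed $k$. With Pinsker's inequality, it also gives $\limsup E|\Lambda_0(k)-1|\le C|k|$ for $|k|\le1$. Define
$$S_M(y)=\int_{|k|\le M}\frac{p_k(y)}{p_0(y)}\,dk .$$
Integrating the last bound over a small ball and applying Markov's inequality gives, for every $M>0$,
$$\lim_{\varepsilon\downarrow0}\limsup_n\Pr\nolimits_{\theta_0}(S_M(y)<\varepsilon)=0.\tag{6}$$

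The next lemma uses the inequality of Brascamp and Lieb (1976), in the following form [see also Bobkov and Ledoux (2000)]. If a probability density on an open convex set is proportional to $e^{-\Phi}$, with $\nabla^2\Phi\ge H_0>0$, then $\operatorname{Var}u\le E(\nabla u'H_0^{-1}\nabla u)$ for smooth $u$.

LEMMA A.2. *Let $Z$ and $Z'$ be jointly distributed with $W$. Let $\mathcal B$ be open and convex, let $\mathcal Z$ be a set of values of $Z$, and let $H_0>0$. Suppose that, for $z\in\mathcal Z$ and $w\in\mathcal B$:*

(i) *The negative log density of $W$ given $Z=z$ has Hessian at least $H_0$.*

(ii) *Given $Z=z$ and $W=w$, the variable $Z'$ has a smooth positive density on a finite set or compact box not depending on $w$. Its Fisher information about $w$ is at most $\varepsilon H_0$.*

*Then every $g=g(Z,W)$ with $|g|\le1$ satisfies*
$$E\big|E(g|Z,Z')-E(g|Z)\big|\le\sqrt\varepsilon+6\Pr(W\notin\mathcal B)+\Pr(Z\notin\mathcal Z).$$

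PROOF. Let $\phi(Z,Z')$ be the sign of the difference on the left, and put $u(z,w)=E(\phi|Z=z,W=w)$. The left side equals $E\operatorname{Cov}(g,u|Z)$.

For $z\in\mathcal Z$, conditioning further on $W\in\mathcal B$ changes this covariance by at most $6\Pr(W\notin\mathcal B|Z=z)$. On $\mathcal B$, the Cramér–Rao inequality gives $\nabla u\nabla u'\le\varepsilon H_0$, so $\nabla u'H_0^{-1}\nabla u\le\varepsilon$. The Brascamp–Lieb inequality then bounds the restricted covariance by $\sqrt\varepsilon$. For $z\notin\mathcal Z$, the covariance is at most 1. □

The central step is the following invariance property.

LEMMA A.3. *Under Conditions 1 and 2(a)–(c), $\Lambda_h(k)\approx\Lambda_0(k)$ for all fixed $h$ and $k$.*

PROOF. *Step 1: reduction to conditional expectations.* Apply Lemma A.1 at $\zeta_0$ with $\Delta=\zeta_k-\zeta_0$. This gives $T$, $e$, $\varrho$ and a ratio $r^0$ with $\Lambda_0(k)=E(r^0|Y_0)$. The variables $r^0$ are uniformly integrable in $n$.

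Define $r^1$ by (5) at $\zeta_h$, using the same $\varrho$ and $e$. Then $E(r^1|Y_h)$ is the likelihood ratio of $\zeta^\dagger=(\zeta_h+e)\circ T$ to $\zeta_h$. Moreover,
$$\zeta^\dagger-\zeta_{h+k}=-(\zeta_{h+k}-\zeta_h-\zeta_k+\zeta_0)+(B_h(Tw-w),0).$$
Its $V$-norm tends to zero by Condition 2(b), (c) and (4). Lemma A.1 at $\zeta_{h+k}$ and Pinsker's inequality give $E(r^1|Y_h)\approx\Lambda_h(k)$. It remains to show that
$$E(r^0|Y_0)\approx E(r^1|Y_h).\tag{7}$$

*Step 2: an intermediate data set.* We may take $c\le1/2$ in Condition 2(c), so that also $|\kappa_h-\kappa_0|=O(n^{-c})$. Put $\delta=n^{-c/2}$ and
$$\zeta^0=\zeta_0,\qquad\zeta^1=\zeta_h,\qquad\zeta^*=(\eta_0+2\delta\mathbf 1,\kappa_0).$$
For $j\in\{0,1,*\}$, let $Y^j$ be generated from $\zeta^j$ with the same $\omega$. Passing through $\zeta^*$ ensures that all displacements have a fixed sign.

Put $b=1$ for integer data and $b=\sqrt\delta$ for continuous data. Define the rounded observations and their cell probabilities by
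$$\bar Y_i^j=b\lceil Y_i^j/b\rceil,\qquad P_i(z|\zeta)=F_i(z|\zeta)-F_i(z-b|\zeta).$$
Let $L=(\log n)^{2/3}$ and
$$\mathcal B=\Big\{w:\max_i|\eta_{0,i}(w)|<L,\ \max_i|\eta_{h,i}(w)-\eta_{0,i}(w)|<\delta\Big\}.$$
This set is open and convex, and Gaussian tail bounds give $\Pr(W\in\mathcal B)\to1$.

By Condition 1(b), there is $J=n^{o(1)}$ such that $f_i(\cdot|\zeta)$ gives mass $o(1/n)$ to $\{|x|>J\}$, uniformly for $|\eta|\le3L$. Hence each $\bar Y^j$ lies in $\mathcal Z=\{z:\max_i|z_i|\le J+1\}$ with probability tending to one. Tame functions are $\lesssim1$ for $|x|\le J+4$ and $|\eta|\le3L$.

*Step 3: transition probabilities.* Call an ordered pair $(j,j')$ *adjacent* if exactly one member is $*$. For such a pair, write $\zeta_i^{j'}-\zeta_i^j=(d,d_\kappa)$. On $\mathcal B$, $d$ has constant sign and $\delta<|d|<3\delta$, while $|d_\kappa|=O(\delta^2)$. At any interior cut point $x$,
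$$F_i(x|\zeta_i^j)-F_i(x|\zeta_i^{j'})=\int_0^1\Big\{d-\frac{d_\kappa'\nabla_\kappa F_i}{G_i}\Big\}G_i\,dt,\tag{8}$$
where the integrand is evaluated at $x$ and $\zeta_i^j+t(d,d_\kappa)$.

In the ranges of Step 2, the term in braces is $d(1+o(1))$, and $G_i$ varies along the path by a factor $1+o(1)$. Condition 1(a) also gives $G_i(x|\zeta)\lesssim P_i(z|\zeta)/b$ at both endpoints $x=z-b$ and $x=z$ of a cell. Thus the cut points in $(0,1)$ all move in the same direction. Each moves by a fraction $\lesssim\delta/b$ of the length of either neighboring cell.

Condition on $W=w\in\mathcal B$ and $\bar Y^j=z\in\mathcal Z$. The $U_i$ are then independent and uniform on their cells. So $\bar Y_i^{j'}$ equals $z_i+b\operatorname{sign}(d)$ with probability
$$q_i(w)\lesssim\delta/b,\tag{9}$$
and equals $z_i$ otherwise. At the relevant end of the support, $q_i$ vanishes identically. Elsewhere, $q_i$ is the absolute value of (8), at an endpoint of the cell, divided by $P_i(z_i|\zeta_i^j)$.

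Regard $q_i$ as a function of $(\eta_i^j,d)$. The function
$$\partial_\eta(\nabla_\kappa F_i/G_i)=-\nabla_\kappa\log G_i-(\nabla_\kappa F_i/G_i)\,\partial_\eta\log G_i$$
is tame, and $\partial_\eta\log P_i$ is a cell average of $\partial_\eta\ell_i$. Differentiating (8) therefore gives
$$|\partial_\eta\log q_i|\lesssim1,\qquad|\partial_d\log q_i|\lesssim1/\delta .$$
The vector of displacements $d$ has linear part $0$ or $\pm B_h$. By (3) and Condition 2(c), the conditional Fisher information in $\bar Y^{j'}$ about $w$ satisfies
$$\sum_{i:\,q_i>0}\frac{q_i}{1-q_i}\nabla_w\log q_i\,(\nabla_w\log q_i)'\lesssim\frac\delta b\big(H+\delta^{-2}B_h'B_h\big)\lesssim\frac\delta bH.\tag{10}$$

*Step 4: posterior curvature.* Differentiation gives
$$-\partial_\eta^2\log P_i=E_{\rm cell}\,v_i-\operatorname{Var}_{\rm cell}(\partial_\eta\ell_i).$$
The variance is zero for integer data, and is $\lesssim b^2=\delta$ for continuous data. Let $A^j$ be the linear part of $\eta^j$. The negative log density of $W$ given $\bar Y^j=z$ has Hessian
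$$I+(A^j)'\operatorname{diag}(-\partial_\eta^2\log P_i)A^j .$$
For $w\in\mathcal B$ and $z\in\mathcal Z$, this matrix is $\gtrsim H$. If $1/v_i$ is tame, this holds because the diagonal entries are $\gtrsim1$. If $\|A_0\|$ is bounded, it holds because they are at least $-o(1)$.

Together with (10), this shows that Lemma A.2 applies to every adjacent pair $(\bar Y^j,\bar Y^{j'})$, with a bound tending to zero. For continuous data it also applies to $(\bar Y^j,Y^j)$, whose conditional information is
$$(A^j)'\operatorname{diag}\{\operatorname{Var}_{\rm cell}(\partial_\eta\ell_i)\}A^j\lesssim\delta H .$$

*Step 5: comparison of the complete-data ratios.* Put
$$\bar r^{\,j}=\varrho(W)\prod_i\frac{P_i(\bar Y_i^j|\zeta_i^j+e_i)}{P_i(\bar Y_i^j|\zeta_i^j)} .$$
We claim that $r^j\approx\bar r^{\,j'}$ for $j\in\{0,1\}$ and $j'\in\{j,*\}$.

Under the latent law with density $\varrho$, the event $\{w\in\mathcal B,\ \sum_i|e_i(w)|^2\le L\}$ has probability tending to one. This follows from the bounded entropy of $\varrho$ and from (4). Fix $w$ in this event.

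The $i$th factors $r_i$ and $\bar r_i$ of the two products are probability densities in $u_i\in(0,1)$. We have
$$\log r_i=\int_0^1e_i'\nabla\ell_i(Y_i^j|\zeta_i^j+te_i)\,dt .$$
By the mean value theorem, $\log\bar r_i$ has the same form, with $\zeta_i^{j'}$ in place of $\zeta_i^j$ and a point of the cell of $\bar Y_i^{j'}$ in place of $Y_i^j$.

Suppose either rounded observation is at most $J+1$ in absolute value. By Step 3, the two then differ by at most $b$, and so
$$|\log r_i-\log\bar r_i|\lesssim
\begin{cases}|e_i|\,\big(\delta+1\{\bar Y_i^j\ne\bar Y_i^{j'}\}\big),&\text{integer data},\\ |e_i|\sqrt\delta,&\text{continuous data}.\end{cases}$$
Under either density, the supposition fails with probability $o(1/n)$. For integer data, each density is constant on its own cells, so (9) shows that the indicator has mean $\lesssim\delta$ under both.

Now use $(\sqrt x-\sqrt y)^2\le(x+y)\min\{1,\log^2(x/y)\}$ to obtain
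$$\sum_i\int(\sqrt{r_i}-\sqrt{\bar r_i})^2\,du_i\le n^{o(1)}\delta L+o(1)\to0,$$
uniformly in $w$. Squared Hellinger distance is subadditive over products, so the claim follows. Consequently,
$$r^0\approx\bar r^{\,0}\approx\bar r^{\,*}\approx\bar r^{\,1}\approx r^1.\tag{11}$$

*Step 6: conclusion.* By (11), for each $j$, the variable $r^0$ is within $o(1)$ in $L^1$ of a function of $(\bar Y^j,W)$. By uniform integrability, we may truncate these functions at a constant and apply Lemma A.2. Step 4 then gives
$$\begin{aligned}
E(r^0|Y^0)&\approx E(r^0|\bar Y^0)\approx E(r^0|\bar Y^0,\bar Y^*)\approx E(r^0|\bar Y^*)\\
&\approx E(r^0|\bar Y^*,\bar Y^1)\approx E(r^0|\bar Y^1)\approx E(r^0|Y^1)\approx E(r^1|Y^1).
\end{aligned}$$
This proves (7). □

PROOF OF THEOREM 1. Let $\pi_n$ be the prior density of $h$, and let $p_\pi=\int\pi_n(h)p_h\,dh$. If $y$ has density $p_\pi$, then $(\tilde h,\tilde\omega)$ has law $\pi_n\times P$. Also, $y=Y_{\tilde h}(\tilde\omega)$ almost surely. When $y$ has density $p_0$, the density of $(\tilde h,\tilde\omega)$ with respect to $dh\times P$ is therefore
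$$g(h,\omega)=\pi_n(h)\frac{p_0}{p_\pi}(Y_h(\omega))=\frac{\pi_n(h)\Lambda_h(-h)}{\int\pi_n(h+k)\Lambda_h(k)\,dk}.\tag{12}$$

Restrict the integral in the denominator to $|k|\le M$. Since $E|\Lambda_h(k)-\Lambda_0(k)|\le2$, Lemma A.3 may be integrated over this ball. Condition 2(d) and (6) then give, for each $|h|\le M$,
$$g(h,\omega)\le g^*(h,\omega)+o_P(1),\qquad g^*(h,\omega)=\frac{\Lambda_0(-h)}{\int_{|k|\le M}\Lambda_0(k)\,dk}.$$
Observe that $\int_{|h|\le M}g^*(h,\omega)\,dh=1$ for every $\omega$. Hence, for every event $\mathcal E$ and constant $N$,
$$Q(\mathcal E)-P(\mathcal E)\le\Pr(|\tilde h|>M)+\Pr\{|\tilde h|\le M,\ g(\tilde h,\tilde\omega)>N\}+\int_{|h|\le M}E_P(g\wedge N-g^*)_+\,dh .$$

The last term tends to zero by bounded convergence. On $|\tilde h|\le M$, the first expression in (12) is at most $2/S_M(y)$ for large $n$. By (6), the middle term is therefore arbitrarily small for large $N$. This proves (1), and letting $M\to\infty$ proves the second assertion. □

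PROOF OF PROPOSITION 1. The posterior probability of $|h|>M$ is at most $C\,S_1(y)^{-1}\int_{|h|>M}(p_h/p_0)\,dh$, where integrals are restricted to $\theta_h\in\Theta$. Put $\hat h=D(\hat\theta-\theta_0)$. Then
$$\Pr(|\tilde h|>M)\le\Pr(S_1<\varepsilon)+\Pr(|\hat h|>M/2)+\frac C\varepsilon\int_{|h|>M}\Pr\nolimits_h(|\hat h|\le M/2)\,dh.\tag{13}$$
By (2), the second term is $O(M^{-s-1})$ and the integrand is $O(|h|^{-s-1})$. Let $n\to\infty$, then $M\to\infty$, and then $\varepsilon\downarrow0$, using (6). □

PROOF OF COROLLARY 1. The first two assertions follow from Theorem 1 and Pearson's theorem. The last uses the convexity argument of Meng (1994):
$$\alpha\Pr(\bar p\le\alpha)\le E(2\alpha-\bar p)_+\le E(2\alpha-p(\tilde\omega))_+\le2\alpha^2+o(1).\qquad\square$$

PROOF OF THEOREM 2. By Lemma A.1, every fixed local law is contiguous to $p_0$. Thus $\tilde h$ is bounded in probability under each of them. Write $\Lambda_h(k,\psi)=(p_{h+k,\psi}/p_{h,0})(Y_h(\omega))$. As in (12), the density of $(\tilde h-h,\tilde\omega)$ under $(h,\psi)$ is
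$$g_h(k,\omega)=\frac{\pi_n(h+k)\Lambda_{h+k}(-k,\psi)}{\int\pi_n(h+k+l)\Lambda_{h+k}(l,0)\,dl}.$$

Restricting the denominator to $|l|\le M$ multiplies it by the posterior probability of $|\tilde h-h-k|\le M$, given the data $Y_{h+k}(\omega)$. For large $M$ and $n$, this factor is close to one with high $P$-probability. By Lemma A.3 in the larger model, the restricted ratio equals
$$\Lambda_0(-k,\psi)\Big/\int_{|l|\le M}\Lambda_0(l,0)\,dl+o_P(1).$$
The leading term is free of $h$, and is bounded in probability uniformly in $M\ge1$. Hence $g_h(k,\cdot)-g_0(k,\cdot)\to0$ in $P$-probability.

On $|k|\le M$, the value of $g_h$ at the sampled point is eventually at most $2(p_{h,\psi}/p_0)(y)/S_1(y)$. By contiguity and (6), this is bounded in probability under $(h,\psi)$. Truncating in $k$ and in $g_h$, as in the proof of Theorem 1, gives
$$\int E_P|g_h-g_0|\,dk\to0.\tag{14}$$

We finish with an averaging argument of Hunt–Stein type. Let $\phi_n^R(\omega)$ be the average of $\phi_n(Y_l(\omega))$ over $|l|\le R$. By Fatou's lemma, its mean under $P$ is at most $\alpha+o(1)$. Set $\phi_n(Y_l)=0$ when $\theta_l\notin\Theta$. By (14),
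$$E_{h,\psi}\,\phi_n(y)=\int E_P\{\phi_n(Y_{h+k}(\omega))\,g_0(k,\omega)\}\,dk+o(1).$$
Average over $|h|\le R$. Translating this ball by $k$ changes an average of tests by at most $\min(1,C|k|/R)$. Therefore
$$E_{0,\psi}\,\phi_n^R(\tilde\omega)\ge\alpha'-E_{0,\psi}\min(1,C|\tilde h|/R)-o(1).$$
Let $R=R_n\to\infty$ sufficiently slowly, and take $\phi_n^*=\phi_n^{R_n}$. Relation (14) transfers the power bound to every $h$. □

PROOF OF THEOREM 3. *Step 1: symmetry.* Let $\Pi$ project onto the columns of $X$. Define a law $\nu(a,t)$ for the design and the responses as follows. In setting (i), let $\eta=a\mathbf 1+t\sqrt nS$, with $S$ uniform on the unit sphere of the range of $\Pi$. In setting (ii), let $\beta$ be uniform on the sphere of radius $t$.

It suffices to prove the assertion under $\nu(a_n,t_n)$, for every sequence $(a_n,t_n)$ converging to an interior point of $\Theta$. In setting (ii), this is because the law of $(\tilde U,\tilde S)$ depends on $\beta$ only through $|\beta|$.

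In setting (i), the posterior of $(a,\tau,X\beta)$ depends on $X$ only through $\Pi$. After a linear change of covariates, the columns of $X$ are independent standard normal vectors $g_1,\ldots,g_p$ in $\mathbf 1^\perp$, and $X\beta=\gamma g_1$. The quantities $|g_1|$, $(\Pi,g_1/|g_1|)$ and $\bar x$ are independent. So $(\Pi,y)$ follows a mixture of the laws $\nu(a',t)$, with
$$a'=\beta_0+\bar x'\beta=a+o_p(1),\qquad t=\gamma|g_1|/\sqrt n=\gamma+o_p(1).$$

*Step 2: Gaussian coefficients.* Given $X$, the fitted model is a latent Gaussian model with $A_\theta=\tau(n/p)^{1/2}\Pi$ or $A_\theta=\tau X/\sqrt p$. At a fixed $(a,\tau)$, it is the mixture of $\nu(a,t)$ over $t=\tau(\chi_p^2/p)^{1/2}$.

Conditions 1 and 2 hold with $D=\sqrt nI$ along every sequence of designs for which $\|A_\theta\|\le C$. This bound always holds in (i), and holds with probability tending to one in (ii). Hence (1) and (6) are uniform over such designs, and (1) and (13) may be averaged over $X$. It remains to establish (2), with the expectation including $X$.

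We use moment estimators, in the spirit of Chen, Liu and Mukherjee (2024). For $\xi_1\sim N(0,1)$, the function $\Psi(a,\tau)=E\log(1+e^{a+\tau\xi_1})$ is strongly convex on $\Theta$, and its derivative $\Psi_\tau$ is bounded away from zero. So $(\Psi_a,\Psi_\tau^2)$ has a Lipschitz inverse. It suffices to estimate this pair with error $O(n^{-1/2})$. All orders below hold in every $L^k$, uniformly on $\Theta$.

In setting (i), write $S=(\xi-\bar\xi\mathbf 1)/|\xi-\bar\xi\mathbf 1|$ with $\xi\sim N(0,I_n)$. Then $|\sqrt nS-\xi|$ and $|t\sqrt nS-\tau\xi|$ are $O(1)$. The logistic function is Lipschitz, so
$$\bar y=\Psi_a+O(n^{-1/2}),\qquad S'y/\sqrt n=\Psi_\tau+O(n^{-1/2}).$$
Given $(S,y)$, the matrix $\Pi-SS'$ is a uniformly distributed projection of rank $p-1$ in $\{\mathbf 1,S\}^\perp$. Thus
$$y'\Pi y=(S'y)^2+\mathsf B\,\{|y-\bar y\mathbf 1|^2-(S'y)^2\},$$
where $\mathsf B$ is a beta variable with $\mathsf B=p/n+O(n^{-1/2})$. It follows that
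$$\frac{y'\Pi y-(p/n)|y-\bar y\mathbf 1|^2}{n-p}=\Psi_\tau^2+O(n^{-1/2}).$$

In setting (ii), use $\bar y$ and $\sum_{i\ne j}y_iy_jx_i'x_j/\{n(n-1)\}$. Given $\beta$, their means are $\Psi_a(a,|\beta|)$ and $\Psi_\tau^2(a,|\beta|)$, and $|\beta|=\tau+O(n^{-1/2})$. The kernel of the $U$-statistic is $O(\sqrt p)$, and its first projection is $O(1)$. The Hoeffding decomposition and Burkholder's inequality bound its fluctuation by $O(n^{-1/2}+\sqrt p/n)=O(n^{-1/2})$.

Theorem 1 now gives the assertion under the Gaussian mixtures, along every sequence $(a_n,\tau_n)$ with an interior limit. The approximating law makes $\tilde U$ uniform and $\tilde S$ independently uniform on the unit sphere of $\mathbf 1^\perp$ in (i), or of $\mathbf R^n$ in (ii).

*Step 3: removing the mixture.* Take any events $\mathcal E_n$ determined by $(\tilde U,\tilde S)$. Let $\varphi_n(u)$ be the probability of $\mathcal E_n$ under $\nu(a_n,t_n+u/\sqrt n)$, minus its probability under the approximating law.

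The Kullback–Leibler divergence between $\nu(a,t)$ and $\nu(a,t')$ is at most $n(t-t')^2/8$. The functions $\varphi_n$ are thus bounded and uniformly Lipschitz. Let $\varphi$ be any locally uniform subsequential limit, and let $t_\infty=\lim t_n$.

Apply Step 2 with $\tau_n=t_n+h/\sqrt n$. Under the mixing law, $\sqrt n(t-t_n)$ converges in distribution to $N(h,t_\infty^2/(2\lambda))$. Therefore
$$E\,\varphi\big(h+t_\infty\xi_1/\sqrt{2\lambda}\big)=0\qquad\text{for all }h\in\mathbf R .$$
Completeness of the normal location family and continuity of $\varphi$ give $\varphi\equiv0$. Hence $\varphi_n(0)\to0$. Since the events $\mathcal E_n$ were arbitrary, convergence holds in total variation. □
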